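\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\capt}{cap}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title[Polar sets and stability of Brownian transports]{On the polar sets and the stability of\\ Brownian martingale transports in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

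\begin{document}

\begin{abstract}
Given any two probability measures in subharmonic order in dimension $N\ge2$, we determine the sets that are negligible for all couplings obtained by stopping a Brownian motion. The description involves countably many irreducible components and the Newtonian capacity. In a bounded domain, we prove that these couplings depend on their marginals in a $1/2$-H\"older way for the total variation norm. For a fixed initial law and a diffuse limiting target, we show that the optimal Skorokhod embedding problem is stable along a weakly convergent sequence of targets if and only if their potentials converge in capacity.
\end{abstract}

\subjclass[2020]{Primary: 60G40, 49Q22; Secondary: 31B15, 31C40, 60J45}
\keywords{Skorokhod embedding, martingale transport, irreducible decomposition, polar set, stability, capacity}

\maketitle

\section{Introduction and main results}

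Let $\Omega$ be either a smooth bounded domain of $\R^N$ with $N\ge2$, or the whole space $\R^N$ with $N\ge3$, and let $G$ be the Green's function of $-\Delta$ in $\Omega$. We denote by $B$ a Brownian motion with generator $\Delta$ and by $\zeta$ its exit time from $\Omega$. Given probability measures $\mu$ and $\nu$ on $\Omega$, an \emph{embedding} of $(\mu,\nu)$ is a possibly randomized stopping time $\tau$ such that
\[
B_0\sim\mu,\qquad \tau<\zeta\qquad\text{and}\qquad B_\tau\sim\nu.
\]
By a theorem of Rost~\cite{Rost}, embeddings exist if and only if $G\nu\le G\mu$. This is the \emph{subharmonic order}, which we write $\mu\prec\nu$. The laws of $(B_0,B_\tau)$ form the set $\cB(\mu,\nu)$ of \emph{Brownian martingale transports}, studied by Ghoussoub, Kim and Palmer~\cite{GKP}. A Borel set $A\subset\Omega\times\Omega$ is \emph{$\cB(\mu,\nu)$-polar} when $\pi(A)=0$ for every $\pi\in\cB(\mu,\nu)$. This paper addresses two questions: which sets are $\cB(\mu,\nu)$-polar, and in what sense does $\cB(\mu,\nu)$ depend continuously on $(\mu,\nu)$?

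On the real line every martingale coupling is Brownian, and both questions are settled. The problem splits along the intervals where the potentials differ~\cite{BJ}, the polar sets have been identified by Beiglb\"ock, Nutz and Touzi~\cite{BNT}, and stability is due to Backhoff-Veraguas and Pammer~\cite{BP} and Wiesel~\cite{Wiesel}; see also~\cite{Guo}.

For $N\ge2$, the existing theory concerns the larger class of all martingale couplings. Their polar sets are governed by a convex paving that may be uncountable~\cite{GKL,DMT,OS}. Ciosmak~\cite{Ciosmak} extends the paving to other orders and proves, as conjectured for martingales by Ob\l\'oj and Siorpaes~\cite{OS}, that inside a component the only polar sets are those missed by the marginals. His theorem has a finite-dimensionality hypothesis. Applied to the cone of subharmonic functions, it asks for finitely supported conditional laws, and so it holds only when no mass moves. In fact, the conclusion fails for Brownian transports:

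\begin{example}
Let $\mu$ and $\nu$ be uniformly distributed on the balls of $\R^3$ with center $0$ and radii $1$ and $2$. Then $\mu\prec\nu$, and $G\mu>G\nu$ throughout the larger ball. The graph $\{y=2x\}$ carries a coupling of $\mu$ and $\nu$. It is nevertheless $\cB(\mu,\nu)$-polar, because Brownian motion does not hit points.
\end{example}

A second obstruction appears on the set where the two potentials touch:

\begin{example}\label{exWall}
Let $O\Subset O'\Subset\Omega$ be balls centered at $a$, and let $b\in O'\setminus\overline O$. Take $\mu=(\delta_a+\delta_b)/2$, and let $\nu$ be the average of the uniform distribution on $O$ and the harmonic measure of $O'\setminus\overline O$ at $b$. Although $\nu$ charges the sphere $\partial O$, no embedding carries mass from $a$ to $\partial O$. Here $G\mu-G\nu$ is positive on both sides of the sphere, but the Hopf lemma holds only on the outer side.
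\end{example}

To treat arbitrary marginals, we recall that a point is \emph{regular} for a Borel set $E$ when a Brownian motion started there visits $E$ at arbitrarily small positive times.

\begin{definition}
The \emph{zero-set} $Z$ of a pair $\mu\prec\nu$ is the set of points of $\Omega$ that are regular for $\{G\mu=G\nu\}$.
\end{definition}

The set $\Omega\setminus Z$ need not be open. It still yields a countable decomposition that is common to all Brownian transports:

\begin{theorem}\label{thmDecomposition}
Let $\mu\prec\nu$. The set $\Omega\setminus Z$ is a disjoint union of at most countably many finely open Borel sets $D_j$, given by Proposition~\ref{propComponents}, and there are measures $\omega_j$ on $Z$ such that, for every $\pi\in\cB(\mu,\nu)$,
\begin{enumerate}[(i)]
\item $\pi\lfloor_{Z\times\Omega}$ is carried by the diagonal,
\item the second marginal of $\pi\lfloor_{D_j\times\Omega}$ is $\nu_j=\nu\lfloor_{D_j}+\omega_j$.
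\end{enumerate}
\end{theorem}

Capacity always refers to the kernel $G$, and a measure is \emph{diffuse} when it vanishes on sets of capacity zero. The part of $\nu$ that is concentrated on a set of capacity zero cannot come from elsewhere. It is therefore of the form $\theta\mu$, for a Borel function $0\le\theta\le1$ vanishing outside that set. We let
\[
M=\{\theta=1\}.
\]
One can take $M=\emptyset$ when $\mu$ or $\nu$ is diffuse, or when $\mu\perp\nu$. Our answer to the first question is the following

\begin{theorem}\label{thmPolar}
Let $\mu\prec\nu$. A Borel set $A\subset\Omega\times\Omega$ is $\cB(\mu,\nu)$-polar if and only if there is a Borel set $Y$ with $\nu(Y)=0$ such that, for $\mu$-almost every $x$, the set
\[
A_x'=\{y\in\Omega\setminus Y:(x,y)\in A\}
\]
does not contain $x$ and, when $x\in D_j\setminus M$, satisfies
\[
\capt(A_x'\cap D_j)=0\qquad\text{and}\qquad\omega_j(A_x')=0.
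\]
\end{theorem}

In particular, the components are irreducible. If $\mu$ charges $E\subset D_j\setminus M$ and the diffuse part of $\nu_j$ charges $E'$, then some Brownian transport charges $E\times E'$.

We now turn to stability, for which we assume that $\Omega$ is bounded. Br\"uckerhoff and Juillet~\cite{BrJ} showed that general martingale transport is unstable for $N\ge2$. According to Beiglb\"ock, Hasenbichler and Pammer~\cite[Theorem~1.5]{BHP}, this persists when the marginals converge in total variation. Mattesini and Wiesel~\cite{MW} obtain stability, with H\"older exponent $1/2$ for bounded supports, when the limiting target is non-degenerate and each pair has a martingale coupling uniformly comparable to the product of its marginals. For Brownian transports, we prove an estimate in total variation that needs no assumption on the marginals:

\begin{theorem}\label{thmHolder}
Let $\Omega$ be bounded, let $\mu\prec\nu$ and $\mu'\prec\nu'$, and set
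\[
\delta=\norm{\mu-\mu'}+\min\bigl\{\norm{\nu-\nu'},\ \norm{\nu-\nu'}_{H^{-1}(\Omega)}\bigr\},
\]
where $\norm{\cdot}$ is the total variation norm. For the quadratic Wasserstein metric, the Hausdorff distance between $\cB(\mu,\nu)$ and $\cB(\mu',\nu')$ is at most $C\delta^{1/2}$, with $C$ depending only on $\Omega$. The exponent $1/2$ is optimal.
\end{theorem}

Let $\cC$ be the space of continuous paths $[0,\infty)\to\R^N$. For a bounded continuous function $\Phi$ on $\cC\times[0,\infty)$, the value of the optimal Skorokhod embedding problem~\cite{BCH} is
\[
V_\Phi(\mu,\nu)=\inf\bigl\{\E\,\Phi(B,\tau):\tau\text{ is an embedding of }(\mu,\nu)\bigr\}.
\]
Conditioning at time $\tau$, one gets the same family of problems from costs that depend only on the stopped path. We write $V_c$ when $\Phi(B,\tau)=c(B_0,B_\tau)$. Under weak convergence alone, these values are stable only when there is nothing to optimize:

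\begin{theorem}\label{thmWeak}
Let $\Omega$ be bounded and $\mu\prec\nu$. The function $V_c$ is weakly continuous at $(\mu,\nu)$ for every bounded continuous $c$ if and only if $\cB(\mu,\nu)$ has a single element.
\end{theorem}

We deduce this from a density theorem of Hansen and Netuka~\cite{HN}. The mechanism is familiar from perforated domains~\cite{BDM}: a target concentrated on many small holes forces the paths to stop, and the constraint is invisible in the weak limit.

Our last theorem identifies the exact condition for stability. We say that $f_n\to f$ \emph{in capacity} when $\capt(K\cap\{|f_n-f|>\eps\})\to0$ for every compact set $K\subset\Omega$ and every $\eps>0$.

\begin{theorem}\label{thmCapacity}
Let $\Omega$ be bounded. Let $\mu_n\prec\nu_n$ converge weakly to probability measures $\mu$ and $\nu$ on $\Omega$, with $\nu$ diffuse, and consider the assertions:
\begin{enumerate}[(a)]
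\item $G\nu_n\to G\nu$ in capacity,
\item $V_\Phi(\mu_n,\nu_n)\to V_\Phi(\mu,\nu)$ for every bounded continuous $\Phi$.
\end{enumerate}
Then (a) implies (b). If $\mu\perp\nu$, or if $\mu_n=\mu$ for every $n$, then (a) and (b) are equivalent.
\end{theorem}

Some restriction is needed for the converse. When $\mu_n=\nu_n$, the only embedding is $\tau=0$, and (b) holds regardless of the potentials. Condition (a) is satisfied, for instance, by targets with equi-integrable densities; see Example~\ref{exEquiIntegrable}.

All our constructions rely on the fact, recalled in Section~\ref{secContinuation}, that a stopping time can be continued into an embedding as long as its occupation density stays below $G\mu-G\nu$. In Section~\ref{secDecomposition}, we obtain the sets $D_j$ from an orthogonality property of Green's functions and prove Theorem~\ref{thmDecomposition}. The Harnack inequality and the Hopf lemma are not available on these sets. Section~\ref{secHopf} provides a substitute that holds along Brownian paths. It leads in Section~\ref{secPolar} to a description of the polar sets of stopped paths, and then to Theorem~\ref{thmPolar}.

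In Section~\ref{secComparison}, we establish a comparison principle that turns an embedding of one target into an embedding of another. The error is controlled by any superharmonic majorant of the difference of the potentials, and Theorem~\ref{thmHolder} follows. We relate this error to convergence in capacity in Section~\ref{secCapacity}, and prove Theorems~\ref{thmWeak} and~\ref{thmCapacity} in Section~\ref{secProofs}.

\section{Continuation of stopping times}\label{secContinuation}

Throughout the paper, $B$ is a Brownian motion for a filtration $(\mathcal F_t)$ that satisfies the usual conditions. We freely enlarge $\mathcal F_0$ by independent random variables. For a Borel set $E\subset\Omega$, let
\[
T_E=\inf\{t>0:B_t\in E\}\wedge\zeta.
\]
We use the following classical facts; see~\cite{Doob}. As usual, \emph{quasi-everywhere} means outside a set of capacity zero.
\begin{enumerate}[(P1)]
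\item A Borel set of capacity zero is almost surely not visited at positive times. The regular points of $E$ form a finely closed Borel set, which contains quasi-every point of $E$. A non-empty finely open Borel set has positive Lebesgue measure.
\item A superharmonic function $h\ge0$ is finite quasi-everywhere, finely continuous and quasicontinuous. Almost surely, $t\mapsto h(B_t)$ is continuous from $[0,\zeta)$ to $[0,\infty]$. An inequality between superharmonic functions that holds almost everywhere holds everywhere.
\item The function $R_Eh(x)=\E_x[h(B_{T_E});T_E<\zeta]$ is the least nonnegative superharmonic function that majorizes $h$ quasi-everywhere on $E$. For a finite measure $\alpha$ one has $R_EG\alpha=G\alpha^E$, where $\alpha^E$ is the law of $B_{T_E}$ on $\{T_E<\zeta\}$ under $\Prob_\alpha$. Consequently,
\begin{equation}\label{eqSymmetry}
\int R_EG\alpha\dif\beta=\int R_EG\beta\dif\alpha.
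\end{equation}
\end{enumerate}

Suppose that $B_0\sim\mu$. Given a stopping time $\sigma\le\zeta$, we denote by $\lambda_\sigma$ the law of $B_\sigma$ on $\{\sigma<\zeta\}$. By the strong Markov property, $u_\sigma=G\mu-G\lambda_\sigma$ is the \emph{occupation density} of $\sigma$:
\[
\E\int_0^\sigma f(B_t)\dif t=\int_\Omega fu_\sigma\qquad\text{for every Borel function }f\ge0.
\]
All embeddings of $(\mu,\nu)$ thus have the same occupation density $G\mu-G\nu$.

We need Rost's theorem~\cite{Rost} in the following form. If $\alpha$ and $\beta$ are finite measures with $G\beta\le G\alpha$, then there is a randomized stopping time $\sigma\le\zeta$ such that $\beta$ is the law of $B_\sigma$ on $\{\sigma<\zeta\}$ under $\Prob_\alpha$. It has a standard consequence, in the spirit of~\cite{BC1}:

\begin{proposition}\label{propContinuation}
Let $\mu\prec\nu$ and let $\sigma\le\zeta$ be a stopping time with $u_\sigma\le G\mu-G\nu$ almost everywhere. Let $\Lambda\subset\{\sigma<\zeta\}$ be a possibly empty event in $\mathcal F_\sigma$ such that the law $\beta$ of $B_\sigma$ on $\Lambda$ satisfies $\beta\le\nu$. Then there is an embedding $\tau\ge\sigma$ of $(\mu,\nu)$ with $\tau=\sigma$ on $\Lambda$.
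\end{proposition}

\begin{proof}
The measures $\nu-\beta$ and $\lambda_\sigma-\beta$ are nonnegative, and $G(\nu-\beta)\le G(\lambda_\sigma-\beta)$. On $\{\sigma<\zeta\}\setminus\Lambda$, we continue after time $\sigma$ with the stopping rule given by Rost's theorem for this pair. Elsewhere we set $\tau=\sigma$. Then $\lambda_\tau=\nu$, and $\tau<\zeta$ almost surely because $\nu$ has mass one.
\end{proof}

We also record a form of the domination principle and a property of sets of capacity zero.

\begin{lemma}\label{lemDomination}
Let $\alpha$ be a finite measure and let $h\ge0$ be superharmonic. If $\alpha$-almost every point is regular for $E=\{G\alpha\le h\}$, then $G\alpha\le h$ in $\Omega$.
\end{lemma}

\begin{proof}
Since $\alpha^E=\alpha$, we have $G\alpha=R_EG\alpha\le h$ by (P3).
\end{proof}

\begin{lemma}\label{lemFrozen}
If $\alpha$ and $\beta$ are finite measures with $G\beta\le G\alpha$, then $\beta(E)\le\alpha(E)$ whenever $\capt(E)=0$. Moreover, every embedding of $(\mu,\nu)$ vanishes almost surely on $\{B_0\in M\}$.
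\end{lemma}

\begin{proof}
By (P1), a path can only be stopped in $E$ at time zero. The first assertion, which justifies the definition of $\theta$, then follows from Rost's theorem. For the same reason, $\mu(M)=\nu(M)=\Prob(\tau=0,\ B_0\in M)$.
\end{proof}

\section{Green's functions and proof of Theorem~\ref{thmDecomposition}}\label{secDecomposition}

Until the end of Section~\ref{secPolar}, we fix $\mu\prec\nu$ and write
\[
Z_0=\{G\mu=G\nu\},\qquad D=\Omega\setminus Z,\qquad T=T_Z.
\]
Since $Z_0$ is finely closed, we have $Z\subset Z_0$, and $\capt(Z_0\setminus Z)=0$ by (P1). Hence, almost surely, $T=0$ if and only if $B_0\in Z$. As $Z$ is finely closed, we also have $B_T\in Z$ on $\{T<\zeta\}$.

\begin{proposition}\label{propComponents}
The set $D$ is a disjoint union of at most countably many non-empty finely open Borel sets $D_j$ with the following properties.
\begin{enumerate}[(i)]
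\item If $x\in D_j$, then $\Prob_x$-almost surely $B_t\in D_j$ for all $t<T$.
\item Let $h:D\to[0,1]$ be universally measurable, and assume that for every $x\in D$ the quantity $\E_x[h(B_t);t<T]$ increases to $h(x)$ as $t\downarrow0$. Then, in each $D_j$, either $h>0$ or $h\equiv0$.
\end{enumerate}
\end{proposition}

By the work of Fuglede~\cite{Fuglede}, these sets are the components of $D$ in the fine topology, but we do not need this identification. We use instead the orthogonality argument of Orsina and Ponce~\cite[Sections~6 and~9]{OP} for Green's functions of Schr\"odinger operators.

Let $f(x)=e^{-|x|}$, so that $Gf$ is bounded. For a Borel set $E\subset D$, let
\[
g_E(x)=\E_x\int_0^T(f\chi_E)(B_t)\dif t=G(f\chi_E)(x)-R_ZG(f\chi_E)(x).
\]
This function is Borel, finely continuous, continuous along paths, and zero on $Z$. The Markov property gives $\E_x[g_E(B_t);t<T]\le g_E(x)$. Therefore,
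\begin{equation}\label{eqAbsorbing}
g_E(x)=0\quad\Longrightarrow\quad g_E(B_t)=0\ \text{ for all }t<T,\quad\Prob_x\text{-almost surely.}
\end{equation}
For $x\in D$, the formula $m_x(E)=g_E(x)$ defines a nonzero absolutely continuous measure on $D$.

\begin{lemma}\label{lemOrthogonality}
Let $x\in D$, let $E\subset D$ be the set where the density of $m_x$ is positive, and let $E'=D\setminus E$. Then $D$ is the disjoint union of $\{g_E>0\}$ and $\{g_{E'}>0\}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemOrthogonality}]
The two sets cover $D$ because $g_E+g_{E'}=g_D$. Since $g_{E'}(x)=0$, it follows from \eqref{eqAbsorbing} that $g_{E'}$ vanishes $m_x$-almost everywhere, that is, almost everywhere in $E$. By \eqref{eqSymmetry},
\[
\int_{E'}fg_E=\int_Efg_{E'}=0.
\]
The finely open set $\{g_E>0\}\cap\{g_{E'}>0\}$ is thus negligible, whence empty.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propComponents}]
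By Lemma~\ref{lemOrthogonality}, for $x,y\in D$ we have either $m_y\perp m_x$ or $m_y\ll m_x$. Exchanging $x$ and $y$, we find that $m_x$ and $m_y$ are either mutually singular or equivalent. Let $D_j$ be the classes of points with equivalent measures. In the notation of the lemma, the class of $x$ is
\[
\{g_E>0\}=D\cap\{g_{E'}=0\}.
\]
The first expression shows that it is Borel and finely open. It then has positive Lebesgue measure, so there are at most countably many classes. The second expression and \eqref{eqAbsorbing} give (i). For $h$ as in (ii), we have $h(x)>0$ if and only if $\int h\dif m_x>0$, and this depends only on the class of $x$.
\end{proof}

No embedding can cross the zero-set:

\begin{lemma}\label{lemBarrier}
Every embedding $\tau$ of $(\mu,\nu)$ satisfies $\tau\le T$ almost surely.
\end{lemma}

\begin{proof}
Let $T'=\inf\{t>\tau:B_t\in Z\}\wedge\zeta$, so that $T'\ge\max\{T,\tau\}$. We have $\lambda_T=\mu^Z$ and $\lambda_{T'}=\nu^Z$. These measures have the same potential, because $G\mu=G\nu$ on $Z$. Thus $u_{T'}=u_T$ and $\E\int_T^{T'}f(B_t)\dif t=0$, which gives $T'=T$.
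\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmDecomposition}]
Let $\tau$ be an embedding. By Lemma~\ref{lemBarrier}, $\tau=0$ on $\{B_0\in Z\}$. On $\{B_0\in D_j\}$, we have $B_\tau\in D_j$ if $\tau<T$, and $B_\tau\in Z$ if $\tau=T$. Hence the law of $B_\tau$ on $\{B_0\in D_j\}$ is $\nu\lfloor_{D_j}+\omega_j$, where
\begin{equation}\label{eqOmega}
\omega_j(E)=\Prob(B_0\in D_j,\ \tau=T,\ B_T\in E).
\end{equation}
The strong Markov property at time $\tau$ yields
\[
\omega_j=(\mu\lfloor_{D_j})^Z-(\nu\lfloor_{D_j})^Z,
\]
so $\omega_j$ does not depend on $\tau$.
\end{proof}

\section{A Hopf lemma along Brownian paths}\label{secHopf}

We now determine how long an embedding can follow a given path. To this end, we compare the occupation densities
\[
u=G\mu-G\nu\qquad\text{and}\qquad w=u_T=G\mu-R_ZG\mu.
\]
The set $Q=\{G\mu=\infty\}\cup(Z_0\setminus Z)$ has capacity zero. Since $R_ZG\mu\le G\nu$, we have $0<u\le w\le G\mu<\infty$ in $D\setminus Q$. Let
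\[
r=u/w\quad\text{in }D\setminus Q,\qquad r=1\quad\text{in }D\cap Q.
\]
Almost surely, $t\mapsto r(B_t)$ is continuous and positive on $(0,T)$. For $0<\eps<1$, set
\[
S_\eps=T\wedge T_{\{r<\eps\}}\qquad\text{and}\qquad I=\bigcup_{0<\eps<1}[0,S_\eps].
\]
The event on which the Hopf lemma holds at the end of the path is
\[
H=\Bigl\{0<T<\zeta\ \text{ and }\ \liminf_{t\uparrow T}r(B_t)>0\Bigr\}.
\]
In Example~\ref{exWall}, it has probability zero for paths started at $a$.

\begin{proposition}\label{propHopf}
The random interval $I$ has the following properties.
\begin{enumerate}[(i)]
\item Almost surely, $I=\{0\}$ if $B_0\in Z\cup M$. Otherwise, $I=[0,T]$ on $H$ and $I=[0,T)$ outside $H$.
\item Every embedding $\tau$ satisfies $\tau\in I$ almost surely.
\item For every $x\in D_j$, the measure $\Prob_x(H,\ B_T\in\cdot\,)$ is equivalent to $\omega_j$.
\end{enumerate}
\end{proposition}

The density $u_{S_\eps}$ is bounded by $w$ and vanishes almost everywhere in $Z\cup\{r<\eps\}$. Thus,
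\begin{equation}\label{eqHarnack}
\eps\,u_{S_\eps}\le u\qquad\text{almost everywhere in }\Omega.
\end{equation}
Let $\Xi\in\mathcal F_0$ be an event of probability $\eps$, independent of $B$. Applying Proposition~\ref{propContinuation} to $S_\eps\chi_\Xi$, we obtain an embedding $\tau_\eps$ such that
\begin{equation}\label{eqTauEps}
\tau_\eps\ge S_\eps\qquad\text{on }\Xi.
\end{equation}
The next two lemmas describe $r(B_t)$ at the endpoints of $(0,T)$.

\begin{lemma}\label{lemStart}
For $\mu$-almost every $x\in D\setminus M$, we have $\liminf_{t\downarrow0}r(B_t)>0$, $\Prob_x$-almost surely.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemStart}]
For $x\notin Q$, this follows from (P2). Given $0<a<1$, let $Q_a$ be the set of points of $Q\cap\{\theta<a\}$ that are regular for $\{aG\mu\le G\nu\}$. By Lemma~\ref{lemDomination}, the measure $\alpha=a\mu\lfloor_{Q_a}$ satisfies $G\alpha\le G\nu$. Lemma~\ref{lemFrozen} then gives
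\[
a\mu(Q_a)\le\nu(Q_a)=\int_{Q_a}\theta\dif\mu,
\]
so that $\mu(Q_a)=0$. Hence, for $\mu$-almost every $x\in(D\cap Q)\setminus M$, there is a rational $a<1$ such that $x$ is not regular for $\{aG\mu\le G\nu\}$. Since $r\ge1-G\nu/G\mu$ in $D\setminus Q$, we get $r(B_t)\ge1-a$ for all small $t>0$.
\end{proof}

\begin{lemma}\label{lemEnd}
For every embedding $\tau$, we have $\Prob(\tau=T,\ S_\eps<T)\le\eps$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemEnd}]
Given $k>0$, consider the potential $q=k\chi_{\{r<\eps\}}$ and the Feynman--Kac function
\[
\psi(x)=\E_x\exp\Bigl(-\int_0^Tq(B_s)\dif s\Bigr).
\]
For a stopping time $\sigma\le T$, the Markov property on $\{t<\sigma\}$ gives
\[
\int_\Omega q\psi u_\sigma=\E\int_0^\sigma q(B_t)\exp\Bigl(-\int_t^Tq(B_s)\dif s\Bigr)\dif t.
\]
The time integral is at most $1$. It equals $1-\exp(-\int_0^Tq(B_s)\dif s)$ when $\sigma=T<\infty$. We take $\sigma=\tau$ and then $\sigma=T$. As $qu\le\eps qw$ almost everywhere,
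\[
\E\Bigl[1-\exp\Bigl(-\int_0^Tq(B_s)\dif s\Bigr);\ \tau=T\Bigr]\le\int_\Omega q\psi u\le\eps\int_\Omega q\psi w\le\eps.
\]
On $\{S_\eps<T\}$, the path spends positive time in $\{r<\eps\}$ before $T$, by continuity of $r(B_t)$. It remains to let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propHopf}]
By \eqref{eqTauEps} and the independence of $\Xi$, we have $S_\eps<\zeta$ almost surely. In the same way, Lemma~\ref{lemFrozen} gives $S_\eps=0$ on $\{B_0\in M\}$. On $\{B_0\in Z\}$ we have $T=0$. On $\{B_0\in D\setminus M\}$, Lemma~\ref{lemStart} shows that $r(B_s)$ is bounded away from zero on $(0,t]$ for every $t<T$. Thus $[0,T)\subset I$, and $T\in I$ exactly on $H$. This proves (i).

Let $\tau$ be an embedding, so that $\tau\le T$. If $0<\tau<T$, then $B_0\in D\setminus M$ and $\tau\in I$ by (i). By Lemma~\ref{lemEnd}, the event $\{\tau=T\notin I\}$ has probability at most $\eps$ for every $\eps$. This proves (ii).

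Given a Borel set $E$, let $h(x)=\Prob_x(H,\ B_T\in E)$. Since
\[
\E_x[h(B_t);t<T]=\Prob_x(H,\ B_T\in E,\ t<T),
\]
Proposition~\ref{propComponents} shows that either $h\equiv0$ or $h>0$ in $D_j$. In the first case, $\omega_j(E)=0$ by \eqref{eqOmega}, (i) and (ii). In the second case, we first note that $\mu(D_j\setminus M)>0$. Indeed, an embedding spends positive expected time in $D_j$, and only paths that start in $D_j\setminus M$ contribute to it. By (i), for some $\eps$ the event $\{B_0\in D_j,\ S_\eps=T,\ B_T\in E\}$ then has positive probability. Using $\tau_\eps$ in \eqref{eqOmega}, we get $\omega_j(E)>0$.
\end{proof}

\section{Polar sets of stopped paths and proof of Theorem~\ref{thmPolar}}\label{secPolar}

A Borel set $\cA\subset\cC\times[0,\infty)$ is a \emph{set of stopped paths} when the property $(\gamma,t)\in\cA$ depends on $\gamma$ only through its restriction to $[0,t]$. We show that the interval $I$ and the null sets of $\nu$ account for all restrictions on such sets:

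\begin{proposition}\label{propPaths}
Let $\cA$ be a set of stopped paths. Then $\Prob((B,\tau)\in\cA)=0$ for every embedding $\tau$ if and only if there is a Borel set $Y$ with $\nu(Y)=0$ such that, almost surely,
\begin{equation}\label{eqPaths}
B_t\in Y\qquad\text{for every }t\in I\text{ with }(B,t)\in\cA.
\end{equation}
\end{proposition}

We rely on a consequence of Kellerer's duality theorem~\cite[Theorem~2.14 and Proposition~3.5]{Kellerer}. Let $(X_1,p_1)$ and $(X_2,p_2)$ be Polish probability spaces. An analytic subset of $X_1\times X_2$ that is negligible for every coupling of $p_1$ and $p_2$ is contained in $(Y_1\times X_2)\cup(X_1\times Y_2)$, with $p_1(Y_1)=p_2(Y_2)=0$. The idea of combining this theorem with a filtration is due to Beiglb\"ock, Cox and Huesmann~\cite{BCH}.

\begin{proof}[Proof of Proposition~\ref{propPaths}]
Sufficiency follows from Proposition~\ref{propHopf}(ii). Conversely, assume that no such set $Y$ exists. Since $I$ is the union of the intervals $[0,S_{1/n}]$, there is $\eps$ such that \eqref{eqPaths} also fails for every $\nu$-null set when $I$ is replaced by $[0,S_\eps]$. We choose a Borel version of $S_\eps$ on $\cC$ and let
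\[
\cA_\eps=\{(\gamma,t)\in\cA:t\le S_\eps(\gamma)\}.
\]
The image of $\cA_\eps$ under $(\gamma,t)\mapsto(\gamma,\gamma(t))$ is analytic. By Kellerer's theorem, it is charged by some coupling of $\Prob_\mu$ and $\nu$. We restrict this coupling to the image and lift it by the Jankov--von Neumann selection theorem. This gives a nonzero measure $m$ on $\cA_\eps$ whose images under $(\gamma,t)\mapsto\gamma$ and $(\gamma,t)\mapsto\gamma(t)$ are bounded by $\Prob_\mu$ and $\nu$, respectively.

Let $L$ be the dual optional projection of $m$ in the augmented filtration of $B$; see~\cite[Chapter~VI]{DM}. It is an adapted right-continuous nondecreasing process, with $L_{0-}=0$, such that
\[
\E\int_{[0,\infty)}X_t\dif L_t=\int X\dif m\qquad\text{for every optional process }X\ge0.
\]
This applies to the indicator of the complement of $\cA_\eps$ and to the processes $\chi_E(B_t)$. Let $\xi$ be $\mathcal F_0$-measurable, uniform on $(0,1)$ and independent of $B$, and set
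\[
\sigma_0=\inf\{t\ge0:L_t\ge\xi\}.
\]
Conditionally on $B$, the law of $\sigma_0$ on $[0,\infty)$ is $\mathrm{d}(L\wedge1)\le\mathrm{d}L$. The event $\{\sigma_0<\infty\}$ thus has positive probability. On this event, $(B,\sigma_0)\in\cA_\eps$ almost surely, and the law of $B_{\sigma_0}$ is bounded by $\nu$.

Let $\Xi\in\mathcal F_0$ have probability $\eps$ and be independent of $(B,\xi)$. Take
\[
\sigma=(\sigma_0\wedge S_\eps)\chi_\Xi\qquad\text{and}\qquad\Lambda=\Xi\cap\{\sigma_0\le S_\eps\}.
\]
By \eqref{eqHarnack}, we have $u_\sigma\le u$. Proposition~\ref{propContinuation} provides an embedding $\tau$ with $\tau=\sigma_0$ on $\Lambda$, and then $\Prob((B,\tau)\in\cA)\ge\Prob(\Lambda)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmPolar}]
We apply Proposition~\ref{propPaths} to the set of $(\gamma,t)$ with $(\gamma(0),\gamma(t))\in A$. Condition \eqref{eqPaths} then says that, for $\mu$-almost every $x$, the path $\Prob_x$-almost surely avoids $A_x'$ at all times in $I$. At time zero, this means that $x\notin A_x'$. By Proposition~\ref{propHopf}(i), there is no further condition for $x\in Z\cup M$. For $x\in D_j\setminus M$, the remaining conditions are
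\[
\Prob_x(T_E<T)=0\qquad\text{and}\qquad\Prob_x(H,\ B_T\in A_x')=0,
\]
where $E=A_x'\cap D_j$. By Proposition~\ref{propHopf}(iii), the second one is equivalent to $\omega_j(A_x')=0$. The first one holds if $\capt(E)=0$. If $\capt(E)>0$, then some point of $E$ is regular for $E$, and the function $h(z)=\Prob_z(T_E<T)$ equals $1$ there. As $h$ satisfies the hypothesis of Proposition~\ref{propComponents}(ii), we get $h(x)>0$.
\end{proof}

\section{Comparison principle and proof of Theorem~\ref{thmHolder}}\label{secComparison}

From now on $\Omega$ is bounded, and $C$ denotes constants that depend only on $\Omega$. Let $\phi=G1$ be the torsion function. For every stopping time $\sigma\le\zeta$,
\begin{equation}\label{eqMean}
\E\sigma=\int_\Omega u_\sigma=\int\phi\dif(\mu-\lambda_\sigma).
\end{equation}
Given finite measures $\alpha$ and $\beta$, we set
\[
\rho(\alpha,\beta)=\inf\Bigl\{\int_\Omega h:\ h\ge0\text{ is superharmonic and }G\beta\le G\alpha+h\Bigr\}.
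\]
This quantity is not symmetric. It satisfies the triangle inequality and
\begin{equation}\label{eqRho}
\int\phi\dif(\beta-\alpha)\le\rho(\alpha,\beta)\le C\min\bigl\{\norm{\alpha-\beta},\ \norm{\alpha-\beta}_{H^{-1}(\Omega)}\bigr\}.
\end{equation}
For the upper bounds, take $h=G|\alpha-\beta|$, or let $h$ minimize the Dirichlet integral among the functions in $H_0^1(\Omega)$ above $G\beta-G\alpha$.

\begin{proposition}\label{propComparison}
Let $B_0\sim\mu$, let $\tau\le\zeta$ be a stopping time, and let $\mu\prec\nu'$. For every $\eps>0$, there is an embedding $\tau'$ of $(\mu,\nu')$ in the same Brownian motion such that
\[
\E(\tau-\tau')^+\le\rho(\lambda_\tau,\nu')+\eps.
\]
\end{proposition}

We have to shorten $\tau$ until its occupation density lies below $G\mu-G\nu'$, and to stop paths only where this bound is nearly attained. For this purpose, we divide the paths into many equal batches and treat them one after the other.

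\begin{proof}
Write $u=u_\tau$ and $u'=G\mu-G\nu'$, using finite Borel representatives of all densities. Let $h$ be admissible for $\rho(\lambda_\tau,\nu')$, so that $u-u'\le h$ almost everywhere. Fix $n\ge1$. Starting from $U_0=0$, we define for $k=1,\dots,n$,
\begin{align*}
E_k&=\{U_{k-1}+u/n>u'\},\\
\sigma_k&=\tau\wedge\inf\Bigl\{t:\int_0^t\chi_{E_k}(B_s)\dif s>0\Bigr\},\\
U_k&=U_{k-1}+u_{\sigma_k}/n.
\end{align*}
Almost everywhere, $u_{\sigma_k}$ vanishes in $E_k$ and is bounded by $u$. By induction, $U_k\le u'$ almost everywhere.

Let $\kappa$ be $\mathcal F_0$-measurable, uniform on $\{1,\dots,n\}$ and independent of $(B,\tau)$, and let $\sigma=\sigma_\kappa$. Then $\sigma\le\tau$ and $u_\sigma=U_n\le u'$. By Proposition~\ref{propContinuation}, there is an embedding $\tau'\ge\sigma$ of $(\mu,\nu')$.

To estimate $\tau-\sigma$, let $\alpha$ be the law of $B_\sigma$ on $\{\sigma<\tau\}$, and let $\beta$ be the law of $B_\tau$ on $\{\sigma<\tau<\zeta\}$. Then $u-u_\sigma=G\alpha-G\beta$. Almost everywhere in $E_k$, we have
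\[
u-u_\sigma\le u-U_{k-1}\le u-u'+u/n\le h+G\mu/n.
\]
The inequality
\begin{equation}\label{eqDominated}
G\alpha\le G\beta+h+G\mu/n
\end{equation}
thus holds almost everywhere in $E=E_1\cup\dots\cup E_n$. On $\{\sigma<\tau\}$, the path spends positive time in $E$ during every interval $(\sigma,\sigma+s)$, and it spends no time in a given negligible set. By the strong Markov property, $\alpha$-almost every point is then regular for the set where \eqref{eqDominated} holds. Lemma~\ref{lemDomination} shows that \eqref{eqDominated} holds in all of $\Omega$. Integrating, we obtain
\[
\E(\tau-\tau')^+\le\E(\tau-\sigma)=\int_\Omega(G\alpha-G\beta)\le\int_\Omega h+\frac Cn.
\]
We conclude by taking $h$ nearly optimal and $n$ large.
\end{proof}

Since $|\tau-\tau'|=2(\tau-\tau')^++\tau'-\tau$, it follows from \eqref{eqMean} that
\begin{equation}\label{eqL1}
\E|\tau-\tau'|\le2\rho(\lambda_\tau,\nu')+\int\phi\dif(\lambda_\tau-\nu')+2\eps.
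\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmHolder}]
We may assume that $\delta>0$. Let $\tau$ be an embedding of $(\mu,\nu)$. Choose an $\mathcal F_0$-measurable variable $X\sim\mu'$ with $\Prob(X\ne B_0)\le\delta$, and set
\[
B'=B-B_0+X\qquad\text{and}\qquad\sigma=\tau\chi_{\{X=B_0\}}.
\]
The law $\lambda$ of $B'_\sigma$ satisfies $\norm{\lambda-\nu}\le2\delta$. By \eqref{eqRho} and the triangle inequality, both $\rho(\lambda,\nu')$ and $\rho(\nu',\lambda)$ are at most $C\delta$. Then \eqref{eqL1} gives an embedding $\tau'$ of $(\mu',\nu')$ in $B'$ such that
\[
\E|B'_{\tau'}-B'_\sigma|^2=2N\,\E|\tau'-\sigma|\le C\delta.
\]
The pairs $(B_0,B_\tau)$ and $(B_0',B'_\sigma)$ lie in $\Omega\times\Omega$ and differ with probability at most $\delta$. Hence
\[
\E\bigl|(B_0,B_\tau)-(B_0',B'_{\tau'})\bigr|^2\le C\delta.
\]
Exchanging the two pairs of marginals, we get the estimate.

For optimality, let $\mu=\mu'=\nu$ have a density in $C_c^\infty(\Omega)$. For small $s>0$, let $\nu'$ be the law of $B$ at the first time when $|B_t-B_0|=s$. By Taylor's formula, $\delta=O(s^2)$. The only element of $\cB(\mu,\mu)$ is carried by the diagonal, by \eqref{eqMean}, whereas $\cB(\mu,\nu')$ has an element carried by $\{|x-y|=s\}$.
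\end{proof}

\section{Convergence in capacity}\label{secCapacity}

We now express the error in the comparison principle in terms of capacity. In one direction, it tends to zero automatically.

\begin{proposition}\label{propCapacity}
Let $(\nu_n)$ be measures of mass at most one that converge weakly to a diffuse probability measure $\nu$ on $\Omega$. Then
\begin{enumerate}[(i)]
\item $\rho(\nu_n,\nu)\to0$,
\item $\rho(\nu,\nu_n)\to0$ if and only if $G\nu_n\to G\nu$ in capacity.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\eps>0$. Since $\nu$ is diffuse, $G\nu$ is finite $\nu$-almost everywhere. By Lusin's theorem and the continuity principle for potentials~\cite{Doob}, we can write $\nu=\beta+\eta$ with $\beta,\eta\ge0$ and $\norm\eta\le\eps$, where $\beta$ has compact support and $G\beta$ is continuous. In particular, $G\beta$ tends to zero at $\partial\Omega$.

If $x_n\to x\in\Omega$, the lower semicontinuity of $G$ gives $\liminf G\nu_n(x_n)\ge G\nu(x)\ge G\beta(x)$. By compactness of $\{G\beta\ge\eps\}$, we thus have $G\beta\le G\nu_n+\eps$ in $\Omega$ for large $n$. The function $h=G\eta+\eps$ then shows that $\rho(\nu_n,\nu)\le C\eps$, which proves (i).

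Let $h\ge0$ be superharmonic and let $K\subset\Omega$ be compact. The equilibrium measure $m$ of a compact subset of $K\cap\{h>\eps\}$ satisfies $\eps Gm\le h$, so that $\eps\int\phi\dif m\le\int_\Omega h$. Therefore,
\[
\capt(K\cap\{h>\eps\})\le\frac1{\eps\min_K\phi}\int_\Omega h.
\]
Together with (i), this gives the direct implication in (ii).

Conversely, assume that the potentials converge in capacity, and let
\[
O_n=\{G\nu_n>G\nu+\eps\}\qquad\text{and}\qquad h_n=\eps+R_{O_n}G\nu_n.
\]
Then $G\nu_n\le G\nu+h_n$ quasi-everywhere, hence everywhere. For a path that starts outside $O_n$, the inequality $G\nu_n\le G\nu+\eps$ still holds at time $T_{O_n}<\zeta$, by (P2). Thus $R_{O_n}G\nu_n\le R_{O_n}G\nu+\eps$ outside $O_n$. Using \eqref{eqSymmetry}, we get
\begin{equation}\label{eqThreeTerms}
\rho(\nu,\nu_n)\le2\eps|\Omega|+\int_{O_n}G\nu_n+\int R_{O_n}\phi\dif\nu.
\end{equation}
The second term tends to zero, since $|O_n|\to0$ and $(G\nu_n)$ is bounded in $L^p(\Omega)$ for some $p>1$.

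For the last term, let $m_n$ be the equilibrium measure of $O_n\cap\{\phi\ge\eps\}$. Its mass is the capacity of this set, and so tends to zero. We have $Gm_n\le1$ and, by (P3), $R_{O_n}\phi\le\eps+C\,Gm_n$. Moreover,
\[
\int Gm_n\dif\nu\le\int G\beta\dif m_n+\norm\eta\le\norm{G\beta}_{L^\infty(\Omega)}\norm{m_n}+\eps.
\]
It now follows from \eqref{eqThreeTerms} that $\limsup\rho(\nu,\nu_n)\le C\eps$.
\end{proof}

\begin{example}\label{exEquiIntegrable}
Assume that the measures $\nu_n$ have equi-integrable densities $f_n$, and fix $\ell>0$. Every subsequence of $\min\{f_n,\ell\}$ has a further subsequence whose potentials converge uniformly to a function bounded by $G\nu$. Hence
\[
\limsup_{n\to\infty}\rho(\nu,\nu_n)\le C\sup_n\int_\Omega(f_n-\ell)^+.
\]
Letting $\ell\to\infty$, we find that $G\nu_n\to G\nu$ in capacity.
\end{example}

\section{Proofs of Theorems~\ref{thmWeak} and~\ref{thmCapacity}}\label{secProofs}

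We begin with the usual compactness of randomized stopping times; compare~\cite{BC2,BCH}.

\begin{lemma}\label{lemCompactness}
Let $\mu_n\prec\nu_n$ converge weakly to probability measures $\mu$ and $\nu$ on $\Omega$. Let $\tau_n$ be an embedding of $(\mu_n,\nu_n)$ in a Brownian motion $B^n$. Along a subsequence, $(B^n,\tau_n)$ converges in law to a pair $(B,\tau)$, where $\tau$ is an embedding of $(\mu,\nu)$.
\end{lemma}

\begin{proof}
Tightness follows from $\E\tau_n\le C$. The pair $(B_{\cdot\wedge t},\tau\wedge t)$ is a continuous function of $(B,\tau)$, so in the limit it is independent of the increments of $B$ after time $t$. Thus $B$ is a Brownian motion, and $\tau$ a stopping time, for the usual augmentation of the filtration generated by these pairs. We have $B_0\sim\mu$ and $B_\tau\sim\nu$, and the path stays in $\overline\Omega$ up to time $\tau$. As $\Omega$ is smooth, this gives $\tau\le\zeta$ almost surely. Finally, $\tau<\zeta$ because $\nu(\Omega)=1$.
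\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCapacity}. ``(a) $\Longrightarrow$ (b)'']
Lemma~\ref{lemCompactness} shows that $\mu\prec\nu$ and $\liminf V_\Phi(\mu_n,\nu_n)\ge V_\Phi(\mu,\nu)$. For the reverse inequality, let $\tau$ be an embedding of $(\mu,\nu)$. Choose $\mathcal F_0$-measurable variables $X_n\sim\mu_n$ that converge to $B_0$ in probability. Let $B^n=B-B_0+X_n$, with exit time $\zeta_n$, and let $\lambda_n$ be the law of $B^n_\tau$ on $\{\tau<\zeta_n\}$.

The path $B([0,\tau])$ is a compact subset of $\Omega$. Hence $\Prob(\tau<\zeta_n)\to1$ and $\lambda_n\to\nu$ weakly. By Proposition~\ref{propCapacity},
\[
\rho(\lambda_n,\nu_n)\le\rho(\lambda_n,\nu)+\rho(\nu,\nu_n)\to0.
\]
We also have $\int\phi\dif(\lambda_n-\nu_n)\to0$. Applying \eqref{eqL1} to $B^n$ and $\tau\wedge\zeta_n$, we get embeddings $\tau_n$ of $(\mu_n,\nu_n)$ such that $\tau_n\to\tau$ in probability. Therefore, $\E\,\Phi(B^n,\tau_n)\to\E\,\Phi(B,\tau)$.
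\end{proof}

For the converse, we apply a theorem of Falkner and Fitzsimmons~\cite{FF} to Brownian motion killed at $\zeta$. If $\mu\prec\nu$ and $\nu$ is diffuse, then some embedding of $(\mu,\nu)$ is a stopping time of the augmented filtration of $B$.

\begin{proof}[Proof of Theorem~\ref{thmCapacity}. ``(b) $\Longrightarrow$ (a)'']
Let $\tau=\tau(B)$ be such an embedding. To a Brownian motion $B^n$ with initial law $\mu_n$ we associate $B=B^n-B_0^n+X$. Here $X\sim\mu$ is $\mathcal F_0$-measurable and optimally coupled with $B_0^n$ for the quadratic cost. Then $B^n-B\to0$ in probability, and $B=B^n$ if $\mu_n=\mu$.

We first claim that there are embeddings $\tau_n$ of $(\mu_n,\nu_n)$ such that
\begin{equation}\label{eqProbability}
\tau_n-\tau\to0\qquad\text{in probability.}
\end{equation}
Given $\delta>0$, take a continuous function $g$ on $\cC$ with $\E\min\{1,|g(B)-\tau|\}<\delta$, and let $\Phi(\gamma,t)=\min\{1,|g(\gamma)-t|\}$. Then $V_\Phi(\mu,\nu)<\delta$, and by (b) we have $V_\Phi(\mu_n,\nu_n)<\delta$ for large $n$. Since $g(B^n)-g(B)\to0$ in probability,
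\[
\limsup_{n\to\infty}\ \inf_{\tau_n}\E\min\{1,|\tau_n-\tau|\}\le2\delta.
\]
The claim follows.

Every stopping time of the Brownian filtration is predictable. There are thus stopping times $\sigma_k\uparrow\tau$ of this filtration with $\sigma_k<\tau$ on $\{\tau>0\}$. The measures $\lambda_{\sigma_k}$ converge weakly to $\nu$. Their potentials decrease to $G\nu$ almost everywhere, and then quasi-everywhere by Cartan's convergence theorem. By quasicontinuity and Dini's theorem, they converge in capacity. Proposition~\ref{propCapacity} now gives
\begin{equation}\label{eqAnnounce}
\rho(\nu,\lambda_{\sigma_k})\to0.
\end{equation}

Fix $k$ and $\delta>0$. Choose $s>0$ such that $\Prob(0<\tau\le\sigma_k+2s)\le\delta$, and let
\[
\sigma=\sigma_k+s\chi_{\{\tau>0\}}.
\]
Then $\Prob(\tau<\sigma)\le\delta$ and, by \eqref{eqProbability}, $\limsup\Prob(\tau_n<\sigma)\le\delta$.

The law of $B^n_\sigma$ on $\R^N$ converges in total variation to that of $B_\sigma$. Indeed, these laws coincide if $\mu_n=\mu$. If $\mu\perp\nu$, then $\tau>0$ almost surely. The two laws are then the convolutions of a fixed Gaussian density with the laws of $B^n_{\sigma_k}$ and $B_{\sigma_k}$, and the former converges weakly to the latter.

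It follows that the laws $\alpha_n$ of $B^n_{\sigma\wedge\tau_n}$ and $\alpha$ of $B_{\sigma\wedge\tau}$ satisfy $\limsup\norm{\alpha_n-\alpha}\le4\delta$. Since $\sigma\wedge\tau_n\le\tau_n$ and $\sigma_k\le\sigma\wedge\tau$,
\[
G\nu_n\le G\alpha_n\le G\alpha+G|\alpha_n-\alpha|\le G\lambda_{\sigma_k}+G|\alpha_n-\alpha|.
\]
Thus $\limsup\rho(\nu,\nu_n)\le\rho(\nu,\lambda_{\sigma_k})+C\delta$. By \eqref{eqAnnounce}, we get $\rho(\nu,\nu_n)\to0$, and (a) follows from Proposition~\ref{propCapacity}.
\end{proof}

It remains to consider weak convergence. By a theorem of Mokobodzki~\cite{Mokobodzki}, the extreme points of the convex set $\{\lambda\ge0:G\lambda\le G\mu\}$ are the measures $\lambda_\sigma$ given by entry times
\begin{equation}\label{eqEntry}
\sigma=\inf\{t\ge0:B_t\in E\}\wedge\zeta
\end{equation}
of Borel sets $E\subset\Omega$. Hansen and Netuka~\cite{HN} proved that, for $N\ge2$, these extreme points are vaguely dense in that set.

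\begin{proof}[Proof of Theorem~\ref{thmWeak}]
If $\cB(\mu,\nu)$ has a single element, continuity follows from Lemma~\ref{lemCompactness}.

For the converse, we first show that an entry time \eqref{eqEntry} with $\sigma<\zeta$ is the only embedding of $(\mu,\lambda_\sigma)$. Since $\sigma\le T_E$, we have $G\lambda_\sigma\ge R_EG\mu=G\mu$ quasi-everywhere on $E$. The zero-set of this pair thus contains quasi-every point of $E$. By Lemma~\ref{lemBarrier}, every embedding $\tau$ satisfies $\tau\le T_E$. Almost surely, $T_E=\sigma$ unless $B_0$ is a point of $E$ that is not regular for $E$. Such points form a set of capacity zero on which $\lambda_\sigma=\mu$, so $\tau=0$ there by Lemma~\ref{lemFrozen}. Hence $\tau\le\sigma$, and equality follows from \eqref{eqMean}.

Now take entry times $\sigma_n$ such that $\nu_n=\lambda_{\sigma_n}$ converges vaguely to $\nu$. As $\nu$ has mass one, the convergence is weak and $\Prob(\sigma_n=\zeta)\to0$. Adding a sufficiently thin neighborhood of $\partial\Omega$ to the corresponding set changes $\sigma_n$ with probability at most $\Prob(\sigma_n=\zeta)+1/n$. We may thus assume that $\sigma_n<\zeta$.

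Then $\mu\prec\nu_n$, and $\cB(\mu,\nu_n)$ has a single element $\pi_n$. By Lemma~\ref{lemCompactness}, a subsequence of $(\pi_n)$ converges to some $\pi\in\cB(\mu,\nu)$. If $\cB(\mu,\nu)$ has another element $\pi'$, we choose $c$ such that $\int c\dif\pi'<\int c\dif\pi$. Along the subsequence,
\[
V_c(\mu,\nu_n)\to\int c\dif\pi>V_c(\mu,\nu).\qedhere
\]
\end{proof}

\end{document}
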